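\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tde}{\widetilde{\Delta}}

\title{Recovering the Kashiwara-Vergne problem from the Turaev cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine which formality isomorphisms of the Goldman-Turaev Lie bialgebra come from the Kashiwara-Vergne (KV) problem, and we show that the Goldman bracket is not needed to recognize them. Let $\Sigma$ be a framed compact surface of any genus, with boundary and with negative Euler characteristic. Let $\Theta$ be a filtered linear map from the completed span of free loops on $\Sigma$ to cyclic words, with $\gr\,\Theta=\id$. Assume that $\Theta$ sends loops to exponentials of Lie series, compatibly with squaring. We prove that $\Theta$ comes from a solution of the KV problem if and only if it respects the Turaev cobracket, and that one component of the cobracket is enough. We assume neither an expansion of the fundamental group nor the first KV equation. Both are consequences.

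The condition on loops cannot be dropped: already for the pair of pants, there are formality isomorphisms which do not come from the KV problem. In genus zero, we also describe all formality isomorphisms induced by algebra maps. Our main tool is a local normal form for conjugacy classes in a free Lie algebra.
\end{abstract}
{\bf keywords:} Turaev cobracket, Kashiwara-Vergne problem, cyclic words

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n+1\ge 1$ boundary components, where $2g+n\ge 2$. Let $\pi$ be its fundamental group and $\K$ a field of characteristic zero. The span $|\K\pi|$ of free homotopy classes of loops carries the Goldman bracket \cite{Go86} and, once a framing $f$ is chosen, the Turaev cobracket $\delta^f$ \cite{Tu91, hg}. These operations extend to the completion $\hg$ of $|\K\pi|$ with respect to the weight filtration. The associated graded of $\hg$ is the space $|A|$ of cyclic words of a completed free associative algebra $A$, with a necklace Lie bialgebra structure $(\{-,-\},\delta^f_\gr)$ of the kind introduced by Schedler \cite{Schedler}.

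By a \emph{linear expansion} we mean a filtered linear map $\Theta:\hg\to|A|$ with $\gr\,\Theta=\id$. The formality problem asks for linear expansions which are isomorphisms of Lie bialgebras. The usual source of linear expansions is \emph{group-like expansions}, that is, filtered Hopf algebra isomorphisms $\theta:\widehat{\K\pi}\to A$ with $\gr\,\theta=\id$. They have the form $\theta_F=F^{-1}\circ\theta^{\exp}$, where $\theta^{\exp}$ sends the generators of $\pi$ to the exponentials of the generators of $A$, and $F$ is an automorphism of the free Lie algebra $L\subset A$.

For the pair of pants, $L$ has two generators $z_1,z_2$. The Kashiwara-Vergne (KV) problem \cite{KV78}, in the form given in \cite{AT12}, consists of the equations
\begin{gather}
F(z_i)=e^{-a_i}z_ie^{a_i},\qquad F(z_1+z_2)=\log(e^{z_1}e^{z_2}), \label{eq:KV1}\\
j(F^{-1})=|h(z_1)+h(z_2)-h(z_1+z_2)|, \label{eq:KV2}
\end{gather}
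where $j$ is the non-commutative log-Jacobian and $h$ is some power series. Alekseev, Kawazumi, Kuno and Naef \cite[Theorem 1.1]{g0} proved that, \emph{assuming} \eqref{eq:KV1}, the expansion $\theta_F$ respects the cobracket if and only if \eqref{eq:KV2} holds up to linear terms. In \cite{hg} they defined a KV problem for every $(\Sigma,f)$ and extended this result to it. Formality isomorphisms were also constructed by Massuyeau \cite{Mas} and Hain \cite{Hain}, and closed surfaces were treated by Taniguchi \cite{Tan}. The strongest characterization known to us is \cite[Theorem 2.9]{conv}: a group-like expansion respects \emph{both} the bracket and the cobracket if and only if it is conjugate to $\theta_F$ for a solution $F$ of the KV problem.

Two hypotheses remain in that statement. The Goldman bracket is used to obtain \eqref{eq:KV1}, and the map $\hg\to|A|$ is required from the start to come from a group-like expansion. We remove the first hypothesis and replace the second by a condition on free loops.

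\begin{dfn}
A linear expansion $\Theta$ \emph{preserves loops} if for each $\gamma\in\pi$ there is $\ell\in L$ such that $\Theta|\gamma|=|e^{\ell}|$ and $\Theta|\gamma^2|=|e^{2\ell}|$.
\end{dfn}

No relation is imposed between the elements $\ell$ attached to different loops. We also keep only one component of the cobracket. Let $\varepsilon$ be the augmentation, which sends every loop to $1$, and put
$$
\nabla^f=(1\otimes\varepsilon)\delta^f:\hg\to\hg,\qquad \nabla^f_\gr=(1\otimes\varepsilon)\delta^f_\gr:|A|\to|A| .
$$
In genus zero with the planar framing, $\nabla^f_\gr$ takes a cyclic word of length at least two to the sum of all ways of replacing two equal neighbours $z_iz_i$ by $z_i$. Our main result is the following theorem:

\begin{thm}\label{thm:main}
Let $f$ be any framing of $\Sigma$, and let $\Theta$ be a linear expansion which preserves loops. The following are equivalent:
\begin{enumerate}
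\item[(i)] $\Theta\circ\nabla^f=\nabla^f_\gr\circ\Theta$;
\item[(ii)] $\Theta$ is an isomorphism of Lie coalgebras;
\item[(iii)] $\Theta$ is an isomorphism of Lie bialgebras;
\item[(iv)] $\Theta$ is induced by $\theta_F$ for a solution $F$ of the KV problem of $(\Sigma,f)$.
\end{enumerate}
\end{thm}

Thus the whole system \eqref{eq:KV1}, \eqref{eq:KV2} amounts to conjugating the single operator $\nabla^f$ to its leading term. In particular, the hypothesis \eqref{eq:KV1} of \cite[Theorem 1.1]{g0} follows, up to an inner automorphism, from the condition on the cobracket.

The first half of the proof is a reconstruction theorem which involves no intersection theory:

\begin{thm}\label{thm:rec}
A linear expansion preserves loops if and only if it is induced by a group-like expansion. This expansion is unique up to conjugation by an element of $\exp(L)$.
\end{thm}

Along the way we show that any $a,b\in L$ with $|e^a|=|e^b|$ are conjugate (Corollary \ref{cor:conj}). This was proved in \cite[Theorems 3.4 and 3.5]{conv} when $a$ has a non-zero linear term or is a symplectic form.

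One would like to say that \emph{every} solution of the formality problem comes from the KV problem. This is false, even for the pair of pants:

\begin{thm}\label{thm:exotic}
Assume that $g=0$ and $f$ is the planar framing, or that $g\ge1$ and the KV problem of $(\Sigma,f)$ has a solution. Then there is a linear expansion which is an isomorphism of Lie bialgebras and is not induced by any group-like expansion.
\end{thm}

These examples are induced by algebra isomorphisms which do not respect the coproduct. In genus zero we describe all such maps, and once more the cobracket determines the bracket.

\begin{thm}\label{thm:ass}
Let $g=0$, let $f$ be the planar framing, and let $\Theta_F$ be induced by a solution $F$ of the KV problem. Let $\Theta$ be induced by a filtered algebra isomorphism $\theta:\widehat{\K\pi}\to A$ with $\gr\,\theta=\id$. Then $\Theta$ respects the cobracket if and only if $\Theta=\exp(\{a,-\})\circ\Theta_F$ for some $a\in|A|$ such that $\delta^f_\gr(a)$ is invariant under the adjoint action. In this case $\Theta$ also respects the bracket.
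\end{thm}

\begin{rem}
Based versions of $\nabla^f$ go back to Turaev \cite{Tu78} and were studied in \cite{Mas, Kuno, HR}. The Fox pairing used in Section \ref{sec:nabla} is that of Massuyeau and Turaev \cite{MT13}. The observation that one component of the cobracket detects \eqref{eq:KV2} once \eqref{eq:KV1} is known appears in the proof of \cite[Theorem 8.7]{g0}. Section \ref{sec:conj} lifts vector fields from an adjoint quotient, a problem studied for reductive groups by Schwarz \cite{Schwarz}.
\end{rem}

\begin{rem}
We do not classify the formality isomorphisms which neither preserve loops nor come from algebra maps, and we do not know whether any exist. We also do not know whether the condition on $\gamma^2$ can be omitted from Theorem \ref{thm:main}.
\end{rem}

The paper is organized as follows. Section \ref{sec:setup} fixes notation and states the results that we quote. In Section \ref{sec:conj}, we construct the normal form and prove Theorem \ref{thm:rec}. In Section \ref{sec:nabla}, we study $\nabla^f$ and prove Theorem \ref{thm:main}. Theorems \ref{thm:exotic} and \ref{thm:ass} are proved in Section \ref{sec:ass}.

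\section{The Goldman-Turaev Lie bialgebra and expansions}
\label{sec:setup}

In this section, we set up the graded operations and collect known results.

\subsection{Cyclic words}

Choose standard free generators $\alpha_i,\beta_i$ $(1\le i\le g)$ and $\gamma_j$ $(1\le j\le n)$ of $\pi$. The $\gamma_j$ and $\gamma_0=\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_j\gamma_j$ represent the boundary components. The algebra $A=\prod_kA_k$ is generated by the corresponding \emph{letters}: $x_i,y_i$ of weight $1$ and $z_j$ of weight $2$. It is a Hopf algebra with coproduct $\Delta$, antipode $\iota$, augmentation ideal $A_+$, and Lie algebra of primitive elements $L=\prod_kL_k$. We put
$$
\omega=\sum_i[x_i,y_i]+\sum_jz_j,\qquad \tde=(1\otimes\iota)\Delta .
$$
We write $a\mapsto|a|$ for the projection to $|A|=A/[A,A]$, and $\one=|1|$. Tensor products are completed and linear maps are continuous. The \emph{degree} of a homogeneous map is the amount by which it raises the weight.

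The PBW decomposition $A=\prod_p\Sym^pL$ is invariant under $\ad\, L$, so it descends to $|A|=\prod_p|\Sym^pL|$ \cite[Theorem 3.1]{conv}. The space $|\Sym^pL|$ is topologically spanned by the elements $|\ell^p|$, $\ell\in L$. Let $\psi$ act on it by $2^p$. On $|A|$ we then have
$$
\Delta|e^\ell|=|e^\ell|\otimes|e^\ell|,\qquad \psi|e^\ell|=|e^{2\ell}| .
$$

\begin{lem}[{\cite[Theorem A.1 and Proposition A.2]{g0}}]\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(i)] A derivation of $A$ which acts by zero on $|A|$ is inner.
\item[(ii)] Let $x$ be a non-zero linear combination of letters and let $a\in A$ be homogeneous. If $|ax^l|=0$ for all large $l$, then $a\in[x,A]$.
\end{enumerate}
\end{lem}

\subsection{The graded operations}

Define $\Pi=\Pi'\otimes\Pi''$ on pairs of letters by
$$
\Pi(y_i,x_i)=-\Pi(x_i,y_i)=1\otimes1,\qquad \Pi(z_j,z_j)=1\otimes z_j-z_j\otimes1,
$$
and by zero on the other pairs. For words $v=v_1\cdots v_l$ and $w=w_1\cdots w_m$, put
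$$
\Pi(v,w)=\sum_{j,k}w_1\cdots w_{k-1}\Pi(v_j,w_k)'v_{j+1}\cdots v_l\otimes v_1\cdots v_{j-1}\Pi(v_j,w_k)''w_{k+1}\cdots w_m .
$$
This double bracket is skew-symmetric, and a check on letters gives
\begin{equation}\label{eq:moment}
\Pi(\omega,a)=\Pi(a,\omega)=1\otimes a-a\otimes1 .
\end{equation}
The formula $\{|v|,w\}=\Pi(v,w)'\Pi(v,w)''$ defines a derivation $\{|v|,-\}$ of $A$, and it induces the graded bracket on $|A|$. With indices read cyclically, the graded cobracket is
\begin{align}
\delta^f_\gr|w|={}&-\sum_{j\ne k}|\Pi(w_j,w_k)'w_{j+1}\cdots w_{k-1}|\otimes|\Pi(w_j,w_k)''w_{k+1}\cdots w_{j-1}| \notag\\
&+\sum_jq(w_j)\,|w_{j+1}\cdots w_{j-1}|\wedge\one . \label{eq:delta}
\end{align}
Here $a\wedge b=a\otimes b-b\otimes a$. The function $q$ vanishes on $x_i$ and $y_i$, and $q(z_j)$ is an integer determined by the rotation number of $\gamma_j$. For the planar framing in genus zero, $q=0$. See \cite[Proposition 4.16]{g0} and \cite[\S3]{hg}. Conventions differ by overall signs, which play no role below. Both operations have degree $-2$.

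\subsection{Special expansions}

A group-like expansion $\theta$ is \emph{special} if $\theta(\gamma_0)=e^\omega$ and $\theta(\gamma_j)$ is conjugate to $e^{z_j}$ under $\exp(L)$ for $1\le j\le n$. Conjugate expansions induce the same map $\hg\to|A|$. We write $\delta^f_\theta$ and $\nabla^f_\theta$ for the operations transported to $|A|$ by $\theta$, and $a\cdot(-)$ for the adjoint action of $a\in|A|$ on $|A|\otimes|A|$.

We quote the following results of \cite{hg}. For (i) and (iv), see also \cite[Theorems 2.4 and 2.8]{conv}, where the KV problem of $(\Sigma,f)$ is written out. In genus zero with the planar framing, (ii)--(iv) are \cite[Theorems 4.15 and 8.7]{g0} and the formula in the proof of the latter.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] Special expansions exist, and they induce isomorphisms of Lie algebras.
\item[(ii)] For each special expansion $\theta$ there is $J\in|A|$ such that $\delta^f_\theta(a)=\delta^f_\gr(a)+a\cdot\tde(J)$ for all $a\in|A|$.
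\item[(iii)] The center $Z$ of $|A|$ is topologically spanned by the elements $|z_j^k|$ and $|\omega^k|$, $k\ge0$. In particular, $\tde(Z)\subset Z\otimes Z$.
\item[(iv)] A special expansion $\theta$ satisfies $\delta^f_\theta=\delta^f_\gr$ if and only if $\theta=\theta_F$ for a solution $F$ of the KV problem of $(\Sigma,f)$.
\end{enumerate}
\end{thm}

\section{Conjugacy classes in free Lie algebras}
\label{sec:conj}

In this section, we show that $|A|$, together with $\Delta$ and $\psi$, remembers the Lie algebra $L$. We rename the letters $s_1,\dots,s_r$ and use only that $r\ge2$ and that their weights are positive.

\subsection{Class functions}

For a commutative $\K$-algebra $R$, put $L(R)=\prod_kL_k\otimes R$, and similarly for $A$ and $|A|$. Derivations of $R$ act on these spaces coefficientwise.

Let $\OO=\bigoplus_kA_k^*$, with the product dual to $\Delta$. We read $\phi\in\OO$ as the function $\ell\mapsto\phi(e^\ell)$ on $L$. By the PBW theorem, this identifies $\OO$ with the polynomial ring on $\bigoplus_kL_k^*$. Let $\lambda\in L(\OO)$ be the generic element, whose coefficients are the coordinate functions. The coefficients of $|e^\lambda|$ span the subring $\CC=\bigoplus_k|A|_k^*$ of \emph{class functions}. Let $\CC_+$ be the ideal of class functions vanishing at $0\in L$.

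Let $d_i$ be the derivation of $\OO$ defined by $d_i\lambda=[\lambda,s_i]$, and let $d=(d_1,\dots,d_r)$.

\begin{lem}\label{lem:exact}
There is an exact sequence of $\CC$-modules
$$
0\longrightarrow\CC\longrightarrow\OO\xrightarrow{\ d\ }\OO^r\xrightarrow{\ \beta\ }\CC_+\longrightarrow0 .
$$
\end{lem}

\begin{proof}
Let $\partial_i|w|=\sum_{w_j=s_i}w_{j+1}\cdots w_{j-1}$ be the cyclic derivatives. We use the classical exact sequence (cf.\ \cite{RSS})
$$
0\to|A|/\K\one\xrightarrow{(\partial_i)}A^r\xrightarrow{(a_i)\mapsto\sum_i[a_i,s_i]}A\to|A|\to0 .
$$
It is exact at $A^r$ because $\sum_i[a_i,s_i]=0$ means that $\sum_is_ia_i$ is invariant under rotation. Its graded dual is the stated sequence.

The map $d$ is $\CC$-linear since the $d_i$ are derivations vanishing on $\CC$. The $\CC$-linearity of $\beta$ is dual to the identity
$$
(|\ |\otimes1)\,\Delta\,\partial_i=(1\otimes\partial_i)\,\Delta:\ |A|\to|A|\otimes A .
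$$
On a cyclic word, both sides are the sum over an occurrence of $s_i$ and a partition of the other letters into two subsets. The first subset is read cyclically, and the second is read starting from the chosen occurrence.
\end{proof}

\begin{lem}\label{lem:null}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\K'\supset\K$ be a field and $0\ne a\in L(\K')$. Then $\zeta(a)\ne0$ for some $\zeta\in\CC_+$.
\item[(ii)] There are $\zeta_1,\dots,\zeta_4\in\CC_+$ which form a regular sequence in $\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\sum_wc_ww$ be the lowest weight part of $a$, and choose a word $w$ with $c_w\neq0$. The coefficient of $|w^p|$ in $|a^p|$ is $\sum_{w'}c_{w'}^p$, where $w'$ runs over the distinct rotations of $w$. These power sums cannot vanish for all $p\ge1$. Hence some $|a^p|$ with $p\ge1$ is non-zero, and $|e^a|\ne\one$ by the PBW decomposition.

(ii) Suppose that $\zeta_1,\dots,\zeta_k$ have been chosen. They involve finitely many variables. So the ideal they generate has finitely many associated primes, each generated by polynomials in those variables. Since $\dim L=\infty$, each of these primes has a non-zero point over $\overline{\K}$. By (i), none of them contains the vector space $\CC_+$. As $\K$ is infinite, some $\zeta_{k+1}\in\CC_+$ lies outside all of them.
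\end{proof}

\subsection{A local normal form}

For $0\neq\zeta\in\CC_+$, we write $\OO_\zeta$ and $\CC_\zeta$ for the rings obtained by inverting $\zeta$.

\begin{prop}\label{prop:normal}
For every $0\neq\zeta\in\CC_+$ there is $G\in\exp L(\OO_\zeta)$ such that $\lambda^0=G\lambda G^{-1}$ belongs to $L(\CC_\zeta)$.
\end{prop}

\begin{proof}
Localizing Lemma \ref{lem:exact} gives an exact sequence
$$
0\to\CC_\zeta\to\OO_\zeta\xrightarrow{d}\OO_\zeta^r\xrightarrow{\beta}\CC_\zeta\to0 .
$$
Choose $\tau\in\OO_\zeta^r$ with $\beta(\tau)=1$. Extend the derivations $d_i$ to $R=\OO_\zeta[t]$ by $dt=\tau$.

\emph{Step 1. The map $d:R\to R^r$ is surjective, with kernel $\CC_\zeta$.}
Any $v\in\OO_\zeta^r$ can be written as $v=d\phi+h\tau$ with $\phi\in\OO_\zeta$ and $h\in\CC_\zeta$. Then
$$
vt^k=d\Big(\phi t^k+\frac{h\,t^{k+1}}{k+1}\Big)-k\phi\tau\, t^{k-1},
$$
and surjectivity follows by induction on $k$. Now suppose that $d(\sum_{j\le k}\phi_jt^j)=0$ with $k\ge1$. Then $d\phi_k=0$, so $\phi_k\in\CC_\zeta$, and $d\phi_{k-1}+k\phi_k\tau=0$. Applying $\beta$ gives $\phi_k=0$. Hence the kernel lies in $\OO_\zeta$, and it equals $\CC_\zeta$.

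\emph{Step 2. There is $G\in\exp L(R)$ with $G^{-1}d_iG=s_i$ for all $i$.}
Start with $G_1=1$. Suppose that $G_k\in\exp L(R)$ satisfies $G_k^{-1}d_iG_k\equiv s_i+e_i$ modulo weights greater than $k$, with $e_i\in L_k\otimes R$. By Step 1 there is $\sigma\in L_k\otimes R$ with $d_i\sigma=-e_i$ for all $i$. Then $G_{k+1}=G_ke^\sigma$ satisfies $G_{k+1}^{-1}d_iG_{k+1}\equiv s_i$ modulo weights greater than $k$. The sequence $G_k$ converges to the required element.

\emph{Step 3.} We compute
$$
d_i(G\lambda G^{-1})=G\big(s_i\lambda+[\lambda,s_i]-\lambda s_i\big)G^{-1}=0 .
$$
By Step 1, $G\lambda G^{-1}$ has coefficients in $\CC_\zeta$. It remains to put $t=0$.
\end{proof}

\begin{cor}\label{cor:conj}
If $a,b\in L$ satisfy $|e^a|=|e^b|$, then they are conjugate under $\exp(L)$.
\end{cor}

\begin{proof}
Every class function takes the same value at $a$ and $b$. If $a=0$, then $b=0$ by Lemma \ref{lem:null}(i). Otherwise, choose $\zeta\in\CC_+$ with $\zeta(a)\ne0$. Evaluating Proposition \ref{prop:normal} at $a$ and at $b$ shows that both are conjugate to $\lambda^0(a)=\lambda^0(b)$.
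\end{proof}

\subsection{Lifting derivations}

\begin{prop}\label{prop:lift}
\leavevmode
\begin{enumerate}
\item[(i)] For every derivation $E$ of $\CC$ there is $X\in L(\OO)$ with $E|e^\lambda|=|e^\lambda X|$.
\item[(ii)] If $W\in L(\OO)$ satisfies $|e^\lambda W|=0$, then $W=[\lambda,Y]$ for some $Y\in L(\OO)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Both statements hold over $\OO_\zeta$, for $0\ne\zeta\in\CC_+$.}
Take $G$ and $\lambda^0$ as in Proposition \ref{prop:normal}, and extend $E$ to $\CC_\zeta$. Then
$$
E|e^\lambda|=E|e^{\lambda^0}|=|e^{\lambda^0}E(\lambda^0)|=|e^\lambda\,G^{-1}E(\lambda^0)G| ,
$$
which gives (i). For (ii), let $\partial$ be the derivation of $\OO_\zeta$ with $\partial\lambda=W$. Since $\partial|e^\lambda|=|e^\lambda W|=0$, it vanishes on $\CC_\zeta$. Applying it to $\lambda=G^{-1}\lambda^0G$ gives $W=[\lambda,G^{-1}\partial G]$.

\emph{Step 2. The centralizer of $\lambda$ in $L(\OO_\zeta)$ is $\OO_\zeta\lambda$.}
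Commuting elements of a free Lie algebra over a field are proportional. By looking at lowest weight terms, the same holds in the completion. So an element of the centralizer has the form $\phi\lambda$, with $\phi$ in the fraction field of $\OO$. Choose a coordinate $c$ which occurs neither in $\phi$ nor in $\zeta$. Then $\phi c\in\OO_\zeta$, and putting $c=1$ gives $\phi\in\OO_\zeta$.

\emph{Step 3. Gluing.}
Put $N_\zeta=\{W\in L(\OO_\zeta)\mid|e^\lambda W|=0\}$. By Steps 1 and 2, the sequence
$$
0\to\OO_\zeta\xrightarrow{\ \cdot\lambda\ }L(\OO_\zeta)\xrightarrow{\ \ad_\lambda\ }N_\zeta\to0
$$
is exact. Letting $\zeta$ run over the products of distinct elements $\zeta_1,\dots,\zeta_4$ from Lemma \ref{lem:null}(ii), we get a short exact sequence of \v{C}ech complexes.

The $\zeta_i$ form a regular sequence of length four. Hence the first complex has $H^0=\OO$ and $H^1=H^2=0$. The second is a product of copies of the first, so it has $H^0=L(\OO)$ and $H^1=0$. The long exact sequence shows that $\ad_\lambda:L(\OO)\to H^0(N)$ is onto, which is (ii). It also shows that $H^1(N)=0$.

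Finally, let $X_i\in L(\OO_{\zeta_i})$ be local solutions of (i). Their differences form a $1$-cocycle with values in $N$. After correcting each $X_i$ by an element of $N_{\zeta_i}$, they agree and define $X\in L(\OO)$.
\end{proof}

\begin{prop}\label{prop:der}
Let $D:|A|\to|A|$ be homogeneous of degree $k>0$. Suppose that $D$ is a coderivation of $\Delta$ and commutes with $\psi$. Then $D$ is induced by a derivation of $L$ of degree $k$.
\end{prop}

\begin{proof}
The transpose $E$ of $D$ is a derivation of $\CC$. By Proposition \ref{prop:lift}(i), there is $X\in L(\OO)$ with $D|e^\lambda|=E|e^\lambda|=|e^\lambda X|$. Since $D$ commutes with $\psi$, it preserves each $|\Sym^pL|$. Hence
$$
D|\lambda^p|=p\,|\lambda^{p-1}X|\qquad(p\ge1),
$$
and $D\one=0$. The left side is homogeneous of polynomial degree $p$ in $\lambda$, so we may replace $X$ by its part linear in $\lambda$. We may then replace this linear map $X:L\to L$ by its component of degree $k$. It remains to show that $X$ is a derivation.

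Let $a\in L$ be homogeneous. The vector field $\lambda\mapsto[a,\lambda]$ kills $|e^\lambda|$, and hence it kills $D|e^\lambda|=|e^\lambda X(\lambda)|$. This gives
$$
\big|\,e^\lambda\big(X[a,\lambda]-[a,X\lambda]\big)\big|=0 .
$$
Apply Proposition \ref{prop:lift}(ii) and take the part linear in $\lambda$. We find $Y_a\in L$, homogeneous of the same weight as $Xa$, such that
$$
X[a,b]-[a,Xb]=[b,Y_a]\qquad\text{for all }b\in L .
$$
For $b=a$, this says that $Xa+Y_a$ commutes with $a$. So $Xa+Y_a$ is a multiple of $a$, and it is zero because $k>0$. Therefore $X[a,b]=[Xa,b]+[a,Xb]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Group-like expansions clearly preserve loops. Conversely, let $\Theta$ preserve loops, and let $\Theta_0$ be induced by a group-like expansion $\theta_0$. Then $\Phi=\Theta\circ\Theta_0^{-1}$ commutes with $\Delta$ and $\psi$ on the elements $|\theta_0(\gamma)|$, $\gamma\in\pi$. These span a dense subspace, so $\Phi$ commutes with $\Delta$ and $\psi$ on all of $|A|$.

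As $\gr\,\Phi=\id$, the logarithm of $\Phi$ is defined, and its homogeneous components satisfy the hypotheses of Proposition \ref{prop:der}. Thus $\log\Phi$ is induced by a derivation $u$ of $L$ with components of positive degree, and $\Theta$ is induced by $\exp(u)\circ\theta_0$.

For uniqueness, suppose that $\exp(u)$ acts trivially on $|A|$. Then $|e^\lambda u(\lambda)|=0$. By Proposition \ref{prop:lift}(ii), $u(\lambda)=[\lambda,Y]$. Taking the part linear in $\lambda$ shows that $u$ is an inner derivation of $L$.
\end{proof}

\section{The operator $\nabla$ and the Kashiwara-Vergne equations}
\label{sec:nabla}

In this section, we treat $\nabla=\nabla^f_\gr$ as an operator of second order. We show that its symbol detects the boundary of $\Sigma$, and we deduce Theorem \ref{thm:main}.

\subsection{The symbol of $\nabla$}

For $a,b\in A_+$, put $\eta(a,b)=(\varepsilon\otimes1)\Pi(a,b)$. On words,
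$$
\eta(v,w)=v_1\cdots v_{l-1}\,\eta(v_l,w_1)\,w_2\cdots w_m .
$$
By the definition of $\Pi$ and by \eqref{eq:moment}, for $a\in A_+$ we have
\begin{equation}\label{eq:eta}
\eta(z_j,z_j)=z_j,\quad\eta(a,z_j)\in Az_j,\quad\eta(z_j,a)\in z_jA,\quad\eta(a,\omega)=\eta(\omega,a)=a .
\end{equation}
Define a linear map $\mu:A_+\to A$ by
$$
\mu(w)=\sum_{j<m}w_1\cdots w_{j-1}\eta(w_j,w_{j+1})w_{j+2}\cdots w_m+\sum_jq(w_j)\,w_1\cdots w_{j-1}w_{j+1}\cdots w_m .
$$
When $1\otimes\varepsilon$ is applied to the first sum in \eqref{eq:delta}, only neighbouring letters contribute. So for $m\ge2$ and $a_1,\dots,a_m\in A_+$, with cyclic indices,
\begin{equation}\label{eq:second}
\nabla|a_1\cdots a_m|=\sum_j|\mu(a_j)a_{j+1}\cdots a_{j-1}|+\sum_j|\eta(a_j,a_{j+1})a_{j+2}\cdots a_{j-1}| .
\end{equation}

\begin{prop}\label{prop:symbol}
Let $u$ be a derivation of $L$, homogeneous of positive degree. Suppose that, on cyclic words of weight at least two, $[u,\nabla]$ agrees with the action of some derivation $v$ of $A$. Then $u(b)\in[b,L]$ for $b=z_1,\dots,z_n,\omega$.
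\end{prop}

\begin{proof}
\emph{Step 1.} Put $\nu=u\mu-\mu u-v$ and
$$
\eta_u(a,a')=u\eta(a,a')-\eta(ua,a')-\eta(a,ua') .
$$
By \eqref{eq:second} and the Leibniz rule, the hypothesis gives
\begin{equation}\label{eq:zero}
\sum_j|\nu(a_j)a_{j+1}\cdots a_{j-1}|+\sum_j|\eta_u(a_j,a_{j+1})a_{j+2}\cdots a_{j-1}|=0
\end{equation}
for $m\ge2$ and all $a_1,\dots,a_m\in A_+$. Fix $b$ and let $\rho=\eta_u(b,b)$. This element is homogeneous of some weight $k>2$. By \eqref{eq:eta},
\begin{equation}\label{eq:rho}
\rho\equiv\pm u(b)\pmod{Ab+bA} .
\end{equation}

\emph{Step 2. We show that $\rho\in Ab+bA$.}
Choose two distinct letters $s,t$ and an integer $N>k$. Put
$$
c=st^Ns,\qquad c'=st^{N+1}s,\qquad T=csc' .
$$
Apply \eqref{eq:zero} to $(a_1,\dots,a_5)=(b,b,c,s,c')$. One of the ten terms is $|\rho T|$. Each of the other nine leaves untouched at least one of the adjacent pairs $a_2a_3=bc$ and $a_5a_1=c'b$. Hence
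\begin{equation}\label{eq:marker}
|\rho T|\in|bcA|+|c'bA| .
\end{equation}

If $w$ is a word of weight $k$, then each of $c$ and $c'$ occurs exactly once in the cyclic word $|wT|$. We can therefore define a linear map $\Lambda:|A|\to A_k$ which sends $|wT|$ to $w$ for all such $w$ and kills all other cyclic words.

Let $e$ be a word, and let $\sigma$ be a word occurring in $b$. We have $|\sigma ce|=|wT|$ if and only if $e\sigma=sc'w$. Since $\sigma$ has weight $2<k$, this means that $e=sc'e'$ and $w=e'\sigma$ for a word $e'$ of weight $k-2$. The condition on $e$ does not depend on $\sigma$. So $\Lambda|bce|$ is either $e'b$ or $0$, and $\Lambda|bcA|\subset Ab$. In the same way, $\Lambda|c'bA|\subset bA$. Applying $\Lambda$ to \eqref{eq:marker} proves the claim.

\emph{Step 3.} By \eqref{eq:rho}, we now have $u(b)\in Ab+bA$. Let $\mathfrak m$ be a graded complement of $\K b$ in $L$. It contains all elements of weight greater than two, so it contains $u(b)$ and is stable under $\ad_b$. By the PBW theorem, symmetrization identifies $\prod_p\Sym^p\mathfrak m$ with $A/Ab$. Under this identification, left multiplication by $b$ becomes $\ad_b$. Thus
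$$
A/(Ab+bA)\cong\prod_p\Sym^p\mathfrak m/\ad_b(\Sym^p\mathfrak m) .
$$
The class of $u(b)$ lies in the factor $p=1$ and is zero. Hence $u(b)\in[b,\mathfrak m]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (iv)$\Rightarrow$(iii) is part of Theorem \ref{thm:known}, and (iii)$\Rightarrow$(ii) is trivial. Since $\gr\,\Theta=\id$, the map $\Theta$ preserves $\varepsilon$, so (ii) implies (i). Now assume (i). By Theorem \ref{thm:rec}, $\Theta$ is induced by a group-like expansion $\theta$, and $\nabla^f_\theta=\nabla$.

\emph{Step 1.} By Corollary \ref{cor:conj}, a group-like expansion $\theta'$ is conjugate to a special one if and only if
\begin{equation}\label{eq:bd}
|\theta'(\gamma_0)|=|e^\omega|,\qquad|\theta'(\gamma_j)|=|e^{z_j}|\quad(1\le j\le n) .
\end{equation}
Theorem \ref{thm:known}(ii) applies to such $\theta'$. We apply $1\otimes\varepsilon$ to it and use $(1\otimes\varepsilon)\tde(J)=J$. If $a$ has weight at least two, then $\varepsilon\{a,-\}=0$, because the bracket has degree $-2$ and $\one$ is central. We obtain
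\begin{equation}\label{eq:first}
\nabla^f_{\theta'}(a)=\nabla(a)+v(a)\qquad\text{for $a$ of weight at least two},
\end{equation}
where $v=-\{J,-\}$ is a derivation of $A$ with components $v_l$ of degrees $l\ge-1$.

\emph{Step 2. The expansion $\theta$ satisfies \eqref{eq:bd}.}
We construct group-like expansions $\theta_k$, $k\ge1$, which satisfy \eqref{eq:bd} and such that $\theta=\exp(u)\circ\theta_k$ for a derivation $u$ of $L$ with components of degrees at least $k$. Let $\theta_1$ be any special expansion.

Given $\theta_k$, we have $\exp(u)\circ\nabla^f_{\theta_k}=\nabla\circ\exp(u)$. Insert \eqref{eq:first} and compare the components of degree $k-2$. Writing $u_k$ for the component of $u$ of degree $k$, we get
$$
u_k\nabla+v_{k-2}=\nabla u_k
$$
in weights at least two. By Proposition \ref{prop:symbol}, $u_k(b)\in[b,L]$ for $b=z_1,\dots,z_n,\omega$. Hence $u_k|e^b|=|e^bu_k(b)|=0$. So $\theta_{k+1}=\exp(u_k)\circ\theta_k$ satisfies \eqref{eq:bd}, and it agrees with $\theta$ to one more order. The $\theta_k$ converge to $\theta$, and \eqref{eq:bd} passes to the limit.

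\emph{Step 3.} After a conjugation, which does not change $\Theta$, we may assume that $\theta$ is special. Equation \eqref{eq:first} for $\theta'=\theta$ shows that $v=-\{J,-\}$ kills all cyclic words of weight at least two. Let $x$ be a letter of weight one. Then $|v(x)x^l|=0$ for all $l\ge1$. By Lemma \ref{lem:known}(ii), $v(x)\in[x,A]$, so $v|x|=0$ as well.

Thus $J$ is central. By parts (ii) and (iii) of Theorem \ref{thm:known}, $\delta^f_\theta=\delta^f_\gr$. Part (iv) of that theorem now gives (iv). \qed

\section{Expansions which are not group-like}
\label{sec:ass}

In this section, we prove Theorems \ref{thm:exotic} and \ref{thm:ass}. We write $\delta=\delta^f_\gr$. Both proofs use the cocycle identity
\begin{equation}\label{eq:cocycle}
\delta\{a,a'\}=a\cdot\delta(a')-a'\cdot\delta(a) .
\end{equation}
It shows that $\{a,-\}$ is a coderivation of $\delta$ if and only if $\delta(a)$ is invariant.

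\subsection{Proof of Theorem \ref{thm:exotic}}

Let $\Theta_F$ be induced by a solution of the KV problem. In genus zero one exists by \cite[\S7.1]{g0}. Put
$$
a=|z_1^2z_2-z_1z_2^2|\quad\text{if }g=0,\qquad a=|x_1^3|\quad\text{if }g\ge1 .
$$
For $g=0$, formula \eqref{eq:delta} gives $\delta|z_1^2z_2|=|z_1|\wedge|z_2|+|z_1z_2|\wedge\one$, and hence $\delta(a)=2\,|z_1|\wedge|z_2|$. For $g\ge1$, it gives $\delta(a)=0$. In both cases $\delta(a)\in Z\otimes Z$, and the derivation $v=\{a,-\}$ has positive degree. By \eqref{eq:cocycle}, $\Theta=\exp(v)\circ\Theta_F$ is a linear expansion and an isomorphism of Lie bialgebras.

Suppose that $\Theta$ is induced by a group-like expansion. Then $v$ acts on $|A|$ in the same way as a derivation $u$ of $L$, which we may take homogeneous of the same degree. By Lemma \ref{lem:known}(i), $v=u+[-,c]$ for a homogeneous $c\in A$.

If $g\ge1$, then $c$ has weight one, so $c\in L$ and $v(L)\subset L$. This contradicts $v(y_1)=-3x_1^2$.

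If $g=0$, then $v(z_i)=[p_i,z_i]$ for $i=1,2$, where
$$
p_1=z_1z_2+z_2z_1-z_2^2,\qquad p_2=z_1^2-z_1z_2-z_2z_1 .
$$
Both elements lie in $\Sym^2L$. Let $c_2$ be the component of $c$ in $\Sym^2L$. Taking components in $\Sym^2L$ shows that $p_i+c_2$ commutes with $z_i$, so $p_i+c_2\in\K z_i^2$. Hence $p_1-p_2\in\K z_1^2+\K z_2^2$, which is false. \qed

\subsection{Proof of Theorem \ref{thm:ass}}

The ``if'' part and the last statement follow from \eqref{eq:cocycle} and the Jacobi identity. Conversely, suppose that $\Theta$ respects the cobracket, and write $\theta\circ\theta_F^{-1}$ as the exponential of a derivation of $A$. Each homogeneous component $u$ of this derivation has positive degree and is a coderivation of $\delta$. By \eqref{eq:cocycle}, it suffices to show that $u$ acts on $|A|$ as $\{a,-\}$ for some $a$.

Let $b$ be one of $z_1,\dots,z_n,\omega$, and put $\rho=u(b)$. Its weight is $2e$ for some $e\ge2$. We evaluate $[u,\delta]$ on $|b^m|$. We write $\equiv$ for equality modulo terms in which one tensor factor has weight bounded independently of $m$. If $a_1,\dots,a_m$ have bounded weights, then \eqref{eq:delta} gives
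$$
\delta|a_1\cdots a_m|\equiv-\sum_{j\ne k}|\Pi(a_j,a_k)'a_{j+1}\cdots a_{k-1}|\otimes|\Pi(a_j,a_k)''a_{k+1}\cdots a_{j-1}| .
$$
Indeed, a pair of letters inside a single $a_j$ cuts off a factor of bounded weight. Therefore
$$
\sum_{i+j=m-2}|P'b^i|\otimes|P''b^j|\equiv0,\qquad\text{where }P=u\,\Pi(b,b)-\Pi(\rho,b)-\Pi(b,\rho) .
$$

For $b=\omega$, equation \eqref{eq:moment} gives $P=\rho\otimes1-1\otimes\rho$. If $b$ is a letter, then $u\,\Pi(b,b)=1\otimes\rho-\rho\otimes1$, while $\Pi(b,\rho)$ is a sum of terms $\rho_1\otimes b\rho_2-\rho_1b\otimes\rho_2$. The contribution of each such term telescopes to something $\equiv0$. By skew-symmetry, the same is true for $\Pi(\rho,b)$. In both cases we obtain
$$
\sum_{i+j=m-2}|b^i|\wedge|\rho b^j|\equiv0 .
$$
Separating weights, we find $|b^{i+e}|\otimes|\rho b^j|=|\rho b^i|\otimes|b^{j+e}|$ for all large $i$ and $j$. So there is $c_b\in\K$ with $|\rho b^j|=c_b|b^{j+e}|$ for all large $j$. By Lemma \ref{lem:known}(ii),
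$$
u(b)\in c_b\,b^e+[b,A] .
$$

Now project $u(\omega)=\sum_ju(z_j)$ to the commutative polynomial ring. This gives $c_\omega(\sum_jz_j)^e=\sum_jc_{z_j}z_j^e$. Since $n\ge2$ and $e\ge2$, all the $c_b$ vanish. After subtracting an inner derivation, we thus have $u(z_j)=[z_j,u_j]$ and $\sum_j[z_j,u_j]=0$. As in the proof of Lemma \ref{lem:exact}, this implies $u_j=-\partial_ja$ for some $a\in|A|$. Then $u(z_j)=[\partial_ja,z_j]=\{a,z_j\}$, as required. \qed

\end{document}
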